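\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A Penrose inequality with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a sharp Penrose inequality for three-manifolds with scalar curvature at least $6$, in which the mass is determined by the geometry of a round boundary sphere. The inequality holds for every Schwarzschild--de Sitter mass and for arbitrary interior metrics, as long as the model sphere lies within a universal distance of the black hole horizon. For metrics which are $C^0$-close to the model, it holds throughout the static region. We also show that the universal distance cannot exceed $\frac{\pi}{3}$.
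\end{abstract}
\maketitle

\section{Introduction}

This paper is about the area of a black hole horizon in a three-manifold with scalar curvature at least $6$. Such manifolds are the time-symmetric initial data sets of general relativity with cosmological constant $\Lambda=3$. For $\Lambda=0$, the area of the horizon is controlled by the mass. This is the Riemannian Penrose inequality of Huisken and Ilmanen \cite{HI} and Bray \cite{Bray}, which sharpens the positive mass theorem \cite{SY}, \cite{Witten}.

Throughout, $M$ is a compact connected manifold. In dimension three, a nonempty union $\Gamma$ of components of $\partial M$ is called an \emph{outermost horizon} if $\Gamma$ is minimal and $M$ contains no other closed immersed minimal surface. The Penrose inequality has the following consequence (see Miao \cite{Miao}):

\begin{theorem}
\label{flat}
Let $(M,g)$ be a three-manifold with $\partial M=\Sigma\sqcup\Gamma$. Assume that:
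\begin{itemize}
\item $R_g\geq 0$.
\item $\Sigma$ is a round sphere of radius $\rho>2m>0$, and its mean curvature is at least $\frac{2}{\rho}\sqrt{1-2m/\rho}$.
\item $\Gamma$ is an outermost horizon.
\end{itemize}
Then $|\Gamma|\leq 16\pi m^2$.
\end{theorem}

For $\Lambda>0$, even the positivity of the mass is delicate. Min-Oo had conjectured that the hemisphere is scalar curvature rigid, and this was disproved by Brendle, Marques, and Neves \cite{BMN}. Brendle and Marques \cite{BM} then found that rigidity is restored, for small perturbations, on geodesic balls of smaller radius. Their range of radii was enlarged by Cox, Miao, and Tam \cite{CMT}. Two recent results go much further:

\begin{theorem}[L.~Gong, J.~Wei \cite{GW}; Y.~Zhang, B.~Zhao \cite{ZZ}]
\label{caps}
Let $\Omega\subset S^n$ be a geodesic ball of radius less than $\frac{\pi}{2}$. Let $(M,g)$ be an oriented $n$-manifold with $R_g\geq n(n-1)$, whose boundary is isometric to $\partial\Omega$ and has at least the mean curvature of $\partial\Omega$. Then $M$ is isometric to $\Omega$ in each of the following cases:
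\begin{itemize}
\item $M=\Omega$, and $g$ induces the standard metric on $\partial\Omega$ and is sufficiently close to the standard metric in $C^{2,\alpha}$.
\item The radius of $\Omega$ is sufficiently small.
\end{itemize}
\end{theorem}

Theorem \ref{caps} takes the place of the positive mass theorem when $\Lambda>0$. Our aim is to prove the corresponding Penrose inequality. The model is the Schwarzschild--de Sitter metric
\[g_m=\frac{dr^2}{1-r^2-\frac{2m}{r}}+r^2\,g_{S^2}=ds^2+r_m(s)^2\,g_{S^2},\qquad 0\leq s\leq L_m,\]
where $0<m<m_*=\frac{1}{\sqrt{27}}$. It has scalar curvature $6$. The function $r_m$ increases from $r_-=r_-(m)$ to $r_+=r_+(m)$, the two positive zeros of $1-r^2-\frac{2m}{r}$. We write $S_a=\{s=a\}$. The sphere $S_0$ is the black hole horizon, $S_{L_m}$ is the cosmological horizon, and the region between them is the static region.

Several related results are known. A stable minimal sphere in a manifold with $R_g\geq6$ has area at most $\frac{4\pi}{3}$, and the case of equality was studied by Bray, Brendle, and Neves \cite{BBN}. This bound does not involve the mass. M\'aximo and Nunes \cite{MN} proved that a strictly stable minimal sphere which locally maximizes the Hawking mass has a Schwarzschild--de Sitter neighborhood. Agostiniani, Borghini, and Mazzieri \cite{ABM} obtained a Penrose-type inequality for a new invariant, their $1$-harmonic mass, which is not determined by boundary data. In the negative direction, Cruz, de Lima, and Montenegro \cite{CLM} adapted the construction of \cite{BMN} to show that the full static region of $g_m$ is not rigid.

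\begin{definition}
Let $0<m<m_*$ and $0<\sigma<L_m$. A three-manifold $(M,g)$ with $\partial M=\Sigma\sqcup\Gamma$ is a fill-in of type $(m,\sigma)$ if:
\begin{itemize}
\item $R_g\geq 6$.
\item $\Sigma$ is isometric to the sphere $S_\sigma$ in the metric $g_m$, and the outward mean curvature of $\Sigma$ is at least the mean curvature of $S_\sigma$.
\item $\Gamma$ is an outermost horizon.
\end{itemize}
\end{definition}

The following is our main result.

\begin{theorem}
\label{main}
There is a universal constant $\delta>0$ with the following property. Let $(M,g)$ be a fill-in of type $(m,\sigma)$, where $m\in(0,m_*)$ is arbitrary and $\sigma\leq\delta$. Then the area $A$ of each component of $\Gamma$ satisfies $A\leq 4\pi r_-(m)^2$. In particular,
\[m\geq\sqrt{\frac{A}{16\pi}}\,\Big(1-\frac{A}{4\pi}\Big).\]
If $\Gamma$ is connected and equality holds, then $(M,g)$ is isometric to $([0,\sigma]\times S^2,g_m)$.
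\end{theorem}

No symmetry, closeness, or topological assumption is imposed on $(M,g)$. As $m\to0$, the model region in Theorem \ref{main} converges to a small geodesic ball in $S^3$, which is the setting of \cite{ZZ}. As $m\to m_*$, it converges to a piece of the cylinder which appears in \cite{BBN}.

In two situations, the boundary can be moved almost to the cosmological horizon.

\begin{theorem}
\label{large}
The conclusions of Theorem \ref{main} hold for a fill-in of type $(m,\sigma)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma\leq L_m-\kappa$ and $m\geq m(\kappa)$. Here, $\kappa>0$ is arbitrary, and $m(\kappa)<m_*$ depends only on $\kappa$.
\item[(ii)] $M=[0,\sigma]\times S^2$, the metrics $g$ and $g_m$ induce the same metric on $\Sigma=S_\sigma$, and $|g-g_m|_{g_m}\leq\theta$. Here, $m$ and $\sigma$ are arbitrary, and $\theta>0$ depends only on $m$ and $\sigma$.
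\end{itemize}
\end{theorem}

Part (ii) is the black hole analogue of the theorems of Brendle--Marques and Gong--Wei. It covers the whole static region, and no derivative of $g-g_m$ is assumed to be small.

Some restriction on $\sigma$ is needed in Theorem \ref{main}. In fact, the inequality breaks down well before the cosmological horizon is reached:

\begin{theorem}
\label{counter}
Let $\frac{\pi}{3}<\sigma_0<\frac{\pi}{2}$. If $m>0$ is sufficiently small and $r_m(\sigma)=\sin\sigma_0$, then there exists a fill-in of type $(m,\sigma)$ whose horizon is connected and has area greater than $4\pi r_-(m)^2$. Consequently, $\delta\leq\frac{\pi}{3}$.
\end{theorem}

The mechanism differs from that of \cite{BMN}. To first order, masses in $S^3$ add like vectors in Euclidean $\mathbb{R}^4$. Two equal masses at a distance greater than $\frac{2\pi}{3}$ therefore weigh less than either one alone.

Our proof does not give an explicit value for $\delta$. As in \cite{HI}, it is limited to dimension three, and it bounds each component of the horizon rather than the total area.

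The proof uses the weak inverse mean curvature flow of Huisken and Ilmanen. The monotonicity of the Hawking mass in the presence of a cosmological constant is well known (see \cite{Gibbons}, \cite{LN}, \cite{ABM}). The difficulty is that, for $\Lambda>0$, there is no asymptotic region in which the Hawking mass could converge to $m$. We stop the flow at a finite time instead. We show that, regardless of the geometry of $M$, some leaf is $C^1$-close to a coordinate sphere in the model, and that every such surface has Hawking mass at most $m$. The second fact depends on the sign of $\Lambda$; compare the work of Neves \cite{Neves} and Ambrozio \cite{Ambrozio} for $\Lambda<0$.

\section{The Hawking mass of a perturbed sphere}

We write $r=r_m$. This function satisfies
\[r'^2=1-r^2-\frac{2m}{r},\qquad r''=\frac{m}{r^2}-r.\]
As $m\to0$, we have $L_m\to\frac{\pi}{2}$, and $r_m(s)\to\sin s$ smoothly on compact subsets of $(0,\frac{\pi}{2})$. As $m\to m_*$, we have $L_m\to\frac{\pi}{\sqrt3}$, and $r_m\to\frac{1}{\sqrt3}$ smoothly. In particular, $L_m$ is bounded away from zero.

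The Hawking mass of a closed surface $S$ of area $4\pi\varrho^2$ is
\[m_H(S)=\frac{\varrho}{2}\,\Big(1-\varrho^2-\frac{1}{16\pi}\int_S H^2\Big).\]
Each sphere $S_a$ has Hawking mass $m$. The second variation of $m_H$ at $S_a$ was computed in \cite{MN}. We need an estimate which requires only $C^1$-closeness and is uniform in $m$.

\begin{proposition}
\label{hawking}
There is a positive nondecreasing function $\eta(b)$ with the following property. Let $S=\{s=a+f(x)\}$ be a graph over $S^2$ in the metric $g_m$, where $r(a)\geq b>0$, $f\in W^{2,3}(S^2)$, and $\|f\|_{C^1}\leq\eta(b)$. Then
\[m_H(S)\leq m-\frac{mb}{16\pi}\int_{S^2}|\nabla f|^2.\]
\end{proposition}

\textbf{Proof.}
By approximation, we may assume that $f$ is smooth. After a small change of $a$, we may assume that $\int_{S^2}f=0$. Let $\vartheta$ be the angle between $\partial_s$ and the normal to $S$. The sectional curvature of $g_m$ along the tangent plane of $S$ is
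\[\frac{1-r'^2}{r^2}\,\cos^2\vartheta-\frac{r''}{r}\,\sin^2\vartheta=1+\frac{m}{r^3}\,(3\cos^2\vartheta-1).\]
Let $\mathring{A}$ be the trace-free second fundamental form. The Gauss equation and the Gauss--Bonnet theorem give
\[m-m_H(S)=\frac{\varrho}{8\pi}\,\Big(\frac12\int_S|\mathring{A}|^2-mJ\Big),\qquad J=\int_S\frac{3\cos^2\vartheta-1}{r^3}-\frac{8\pi}{\varrho}.\]
The quantity $J$ involves only $f$ and $\nabla f$. Indeed, $\cos^{2}\vartheta=(1+r^{-2}|\nabla f|^2)^{-1}$, and the area element is $r^2(1+r^{-2}|\nabla f|^2)^{1/2}$. Expanding, with $r,r',r''$ evaluated at $a$ on the right hand side, we find
\begin{align*}
\int_S\frac{3\cos^2\vartheta-1}{r^3}&=\frac{8\pi}{r}+\frac{1}{r^3}\int_{S^2}\big((2r'^2-rr'')\,f^2-2\,|\nabla f|^2\big)+\mathcal{E}_1,\\
\frac{8\pi}{\varrho}&=\frac{8\pi}{r}-\frac{1}{r^3}\int_{S^2}\Big((r'^2+rr'')\,f^2+\frac12\,|\nabla f|^2\Big)+\mathcal{E}_2.
\end{align*}
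Since $\int f^2\leq\frac12\int|\nabla f|^2$, the errors are bounded by $C(b)\,\eta\int|\nabla f|^2$. By the same inequality,
\begin{align*}
J&=\frac{3}{r^3}\int_{S^2}\Big(r'^2f^2-\frac12\,|\nabla f|^2\Big)+\mathcal{E}_1-\mathcal{E}_2\\
&\leq-\Big(\frac{3\,(1-r'^2)}{2r^3}-2C(b)\,\eta\Big)\int_{S^2}|\nabla f|^2.
\end{align*}
Now $1-r'^2\geq r^2\geq r^3$. If $\eta$ is small, it follows that $J\leq-\int|\nabla f|^2$ and $\varrho\geq\frac b2$. This proves the proposition.

\section{Extension of a fill-in to a complete manifold}

We begin with a smoothing lemma. It is a variant of Theorem 5 in \cite{BMN}, and we include a proof since we need some additional properties.

\begin{lemma}
\label{smoothing}
Let $(M,g)$ and $(W,h)$ be glued along a closed boundary surface on which they induce the same metric. Assume that $R_g\geq6$, and that $H_g\geq H_h$ with respect to the normal pointing into $W$. Write $h=dt^2+\gamma_t$ near the surface. For each small $\varepsilon>0$, there is a smooth metric on $M\cup W$ which equals $g$ on $M$, equals $h$ outside the collar $\{0\leq t\leq\varepsilon\}$, and has the following properties on the collar:
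\begin{itemize}
\item It has the form $dt^2+\hat\gamma_t$, where $|\hat\gamma_t-\gamma_t|\leq\varepsilon$, and its $C^1$-norm is bounded independently of $\varepsilon$.
\item Its scalar curvature is at least $\min\{6,\inf_{t\leq\varepsilon}R_h\}-\varepsilon$.
\item The mean curvature of each level set of $t$ is at least its mean curvature with respect to $h$, minus $\varepsilon$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
Let $\zeta(t)$ be a cutoff function which equals $1$ for $t\leq\frac{\varepsilon}{2}$ and vanishes for $t\geq\varepsilon$. Replacing $\gamma_t$ by $(1-ct\zeta(t))\gamma_t$ with a very small $c>0$, we may assume that $H_g>H_h$. Extend $g$ smoothly to the collar in Fermi coordinates, and write the extension as $dt^2+\gamma_t+t\,T_t$. Then $\mathrm{tr}_{\gamma_0}T_0=2(H_g-H_h)>0$.

Choose a smooth concave function $\chi$ such that $\chi(y)=y$ near $0$, $\chi$ is constant for $y\geq1$, and $\chi''<0$ wherever $0<\chi'<1$. For $\tau$ much smaller than $\varepsilon$ and $c$, put
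\[\hat\gamma_t=\gamma_t+\psi(t)\,T_t,\qquad\psi(t)=\tau\,\chi(t/\tau)\,\zeta(t).\]
The resulting metric is smooth across $t=0$. Its scalar curvature has the form
\[F(x,t,\psi,\psi')-\psi''\,\mathrm{tr}_{\hat\gamma_t}T_t,\]
where $F$ is smooth, $F(x,0,0,1)=R_g$, and $F(x,t,0,0)=R_h$.

For $t\geq\tau$, the function $\psi$ is $O(\tau)$ in $C^2$. For $t\leq\tau$, we have $\psi=O(\tau)$, $0\leq\psi'\leq1$, and the term involving $\psi''$ is nonnegative. Where $\psi'$ is close to $0$ or $1$, the function $F$ is close to $R_h$ or $R_g$. At the remaining points, $F$ is bounded, while the term involving $\psi''$ tends to infinity as $\tau\to0$. This gives the bound for the scalar curvature. The mean curvature of the level sets changes by $\frac12\psi'\,\mathrm{tr}\,T+O(\tau)$, and the other assertions follow. \\

From now on, $(M,g)$ is a fill-in of type $(m,\sigma)$, and $\Gamma_1$ is a component of $\Gamma$. Put
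\[s_1=\frac{\sigma+L_m}{2},\qquad s_2=\frac{\sigma+3L_m}{4}.\]
We fix a smooth function $\overline{r}$ on $[0,\infty)$, depending only on $m$ and $\sigma$, such that $\overline{r}=r_m$ on $[0,s_2]$, $\overline{r}'>0$ on $(0,\infty)$, and $\overline{r}'=1$ near infinity. Let $\overline{g}=ds^2+\overline{r}(s)^2g_{S^2}$.

\begin{proposition}
\label{extension}
For each small $\varepsilon>0$, the fill-in $(M,g)$ embeds isometrically in a complete simply connected manifold $(X,g_\varepsilon)$ with the following properties:
\begin{itemize}
\item[(i)] The part of $X$ outside $\Sigma$ is $(\sigma,\infty)\times S^2$. On this set, $|g_\varepsilon-\overline{g}|\leq\varepsilon$, and $g_\varepsilon=\overline{g}$ for $s\geq\sigma+\varepsilon$. The spheres $S_a$, $a\geq\sigma$, have positive mean curvature. Near $\Sigma$, the metric $g_\varepsilon$ is bounded in $C^1$ independently of $\varepsilon$.
\item[(ii)] The surface $\Gamma_1$ bounds an open ball $E\subset X\setminus M$, and $R_{g_\varepsilon}\geq6-\varepsilon$ on the complement of $E\cup\{s>s_2\}$.
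\item[(iii)] Every bounded set containing $E$ has perimeter at least $|\Gamma_1|-\varepsilon$. If $\Gamma$ is connected, then $E$ is the unique set of least perimeter among these.
\end{itemize}
\end{proposition}

\textbf{Proof.}
Attach $([\sigma,\infty)\times S^2,\overline{g})$ to $\Sigma$ and apply Lemma \ref{smoothing}. The resulting manifold $M'$ satisfies (i) and has a Euclidean end. By the maximum principle, it contains no closed minimal surface other than the components of $\Gamma$. By Lemma 4.1 in \cite{HI}, $M'$ is diffeomorphic to $\mathbb{R}^3$ with finitely many balls removed.

Among the surfaces in $M'$ which separate $\Gamma_1$ from infinity, there is one of least area. Any such minimizer is minimal, so it is a union of components of $\Gamma$ and contains $\Gamma_1$. Hence, every surface separating $\Gamma_1$ from infinity has area at least $|\Gamma_1|$. The same applies to the other components, so they are all stable. We fill in $\Gamma_1$ by a ball $E$ with an arbitrary smooth extension of the metric. If $\Gamma$ is connected, the proof is complete.

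Let $\Gamma_i$ be another component. We fill it in using the collars of Mantoulidis and Schoen \cite{MS}. Write the induced metric as $\gamma=e^{2\phi}g_{S^2}$. By stability and the Gauss equation, the first eigenvalue of $-\Delta_\gamma+K_\gamma$ is at least $3$. Equivalently,
\[\int_{S^2}\big(|\nabla f|^2+(1-\Delta\phi-3e^{2\phi})\,f^2\big)\geq0\qquad\text{for all }f.\]
This is a convex condition on $\phi$, and it holds for $\phi=\log\frac12$. Hence, there is a smooth path of metrics $\gamma_t$, $0\leq t\leq1$, which satisfies this condition, equals $\gamma$ for $t\leq\frac14$, and equals $\frac14g_{S^2}$ for $t\geq\frac34$. Let $\varphi_t>0$ be the normalized first eigenfunctions. The metric $B^2\varphi_t^2\,dt^2+\gamma_t$ has scalar curvature
\[2\,\Big(K_{\gamma_t}-\frac{\Delta_{\gamma_t}\varphi_t}{\varphi_t}\Big)+O(B^{-2})\geq6-O(B^{-2}).\]
It ends in a round cylinder of radius $\frac12$, which we close with a smoothed hemisphere of scalar curvature at least $6$. This gives a ball $W_i$ with totally geodesic boundary, which we attach to $\Gamma_i$.

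Let $G\supset E$ be a bounded set of perimeter at most $|\Gamma_1|$, and let $G_t\subset S^2$ denote its slices in $W_i$. By the coarea formula, there is a $t\in(0,\frac14)$ such that $\partial G_t$ has length $O(B^{-1})$. Thus, $G_t$ or its complement has area $O(B^{-2})$. In the first case we replace $G$ by $G\setminus W_i$, and in the second case by $G\cup W_i$. The projection of $[0,t]\times S^2$ onto $\Gamma_i$ does not increase area, so the perimeter grows by at most $O(B^{-2})$. Once this is done for each $i$, the boundary of $G$ lies in $M'$, and its area is at least $|\Gamma_1|$.

Finally, we take $B$ large and apply Lemma \ref{smoothing} along each $\Gamma_i$, $i\neq1$, with a sufficiently small parameter. Then (ii) and (iii) hold.

\section{Analysis of the inverse mean curvature flow}

Let $4\pi w_0^2$ be the least perimeter of a bounded subset of $X$ containing $E$, so that
\begin{equation}
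\label{hull}
|\Gamma_1|-\varepsilon\leq4\pi w_0^2\leq|\Gamma_1|.
\end{equation}
Put $t_0=2\log w_0$. By Theorem 3.1 in \cite{HI}, the equation
\[\mathrm{div}\Big(\frac{\nabla u}{|\nabla u|}\Big)=|\nabla u|\]
has a unique proper, locally Lipschitz weak solution on $X\setminus\overline{E}$ with initial condition $E$. We normalize it so that $u=t_0$ on $\overline{E}$. For $t>t_0$, we write $E_t=\{u<t\}$ and $N_t=\partial E_t$. We will use the following results from \cite{HI}.

\begin{itemize}
\item[(a)] The sets $\{u<t\}$ and $\{u\leq t\}$ minimize $|\partial F|-\int_F|\nabla u|$ under compactly supported modifications in $X\setminus\overline{E}$. Their boundaries are $C^{1,\alpha}$ surfaces with bounded mean curvature, with local estimates depending on $\sup|\nabla u|$ and the metric. In the $C^1$-topology, $N_\tau$ converges to $N_t$ as $\tau\uparrow t$, and to $\partial\{u\leq t\}$ as $\tau\downarrow t$. The latter surface is the outermost area minimizer enclosing $N_t$. Moreover, $|N_t|=4\pi e^t$, and no surface enclosing $N_t$ has smaller area. (Section 1.)
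\item[(b)] Weak solutions, subsolutions, and supersolutions obey the comparison principle. If weak solutions with locally bounded gradients converge locally uniformly, then the limit is a weak solution, and for almost every $t$ the surfaces $N_t$ converge locally in $C^1$. (Section 2.)
\item[(c)] We have $|\nabla u|\leq C/\lambda$ at the center of a ball of radius $\lambda$ in $X\setminus\overline{E}$ which has bounded geometry at scale $\lambda$. There is a measurable vector field $\nu$ with $|\nu|\leq1$, $\langle\nu,\nabla u\rangle=|\nabla u|$, and $\mathrm{div}\,\nu=|\nabla u|$ in the sense of distributions. (Section 3.)
\item[(d)] No component of $\{u>t\}$ or $\{u<t\}$ has compact closure in $X\setminus\overline{E}$. Since $X$ is simply connected, each $N_t$ is connected. (Lemma 4.2.)
\item[(e)] Up to an additive constant, $2\log|x|$ is the only weak solution on $\mathbb{R}^3\setminus\{0\}$ with compact level sets. (Proposition 7.2.)
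\end{itemize}

By elliptic regularity, $N_t$ is of class $W^{2,p}$ for all $p<\infty$. Since $\chi(N_t)\leq2$, the Growth Formula 5.7 in \cite{HI} states that
\[\frac{d}{dt}\int_{N_t}H^2\leq8\pi-\int_{N_t}\Big(\frac12\,H^2+R_{g_\varepsilon}+|\mathring{A}|^2+2\,|\nabla\log H|^2\Big)\]
in the integrated sense, starting from $\int_{\Gamma_1}H^2=0$. As $|N_t|=4\pi e^t$, this gives
\begin{equation}
\label{geroch}
\frac{d}{dt}\,m_H(N_t)\geq\frac{e^{t/2}}{32\pi}\int_{N_t}\big(R_{g_\varepsilon}-6+|\mathring{A}|^2+2\,|\nabla\log H|^2\big).
\end{equation}
If $N_t$ is enclosed by $S_{s_2}$, then $e^{t/2}\leq r(s_2)<1$. In that case, Proposition \ref{extension}(ii) implies
\begin{equation}
\label{monotone}
m_H(N_t)\geq m_H(N_\tau)-\varepsilon\quad(t_0<\tau<t),\qquad m_H(N_t)\geq\frac{w_0}{2}\,(1-w_0^2)-\varepsilon.
\end{equation}

We compare $u$ with the radial solution $v=2\log\overline{r}$ of the flow in the metric $\overline{g}$. By (c), the vector field $Z=e^{-u}\nu$ is divergence-free.

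\begin{lemma}
\label{barriers}
Let $a\geq\sigma+\varepsilon$. Then $u\leq\max_{S_a}u$ inside $S_a$, and
\[\min_{S_a}(u-v)\leq u-v\leq\max_{S_a}(u-v)\qquad\text{on }\{s\geq a\}.\]
Moreover,
\begin{equation}
\label{flux}
\frac{1}{|S_a|}\int_{S_a}e^{v-u}\geq1.
\end{equation}
\end{lemma}

\textbf{Proof.}
By (d), we have $u\leq\max_{S_a}u$ inside $S_a$ and $u\geq\min_{S_a}u$ outside $S_a$. The bounds for $u-v$ follow by comparison with the solutions $v+\text{constant}$.

The integral $\int\langle Z,\nabla\phi\rangle$ has the same value for all Lipschitz functions $\phi$ which vanish on $E$ and equal $1$ near infinity. Taking for $\phi$ a function of $u$ and using the coarea formula, we see that this value is $4\pi$. Taking for $\phi$ a function of $s$ which increases from $0$ to $1$ just outside $S_a$, we obtain $\int_{S_a}e^{-u}\geq4\pi$. Since $|S_a|=4\pi e^{v}$, this is \eqref{flux}. \\

We now consider a sequence of fill-ins $(M_j,g_j)$ of type $(m_j,\sigma_j)$, each with a horizon component of area at least $4\pi r_-(m_j)^2$. We extend them with parameters $\varepsilon_j\to0$, and denote by $u_j$ the flow which starts from that component. We assume that one of the following conditions holds:
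\begin{itemize}
\item[(A)] $\sigma_j\to0$.
\item[(B)] $m_j\to m_*$, and $L_{m_j}-\sigma_j$ is bounded away from zero.
\item[(C)] $(m_j,\sigma_j)=(m,\sigma)$ is fixed, $M_j=[0,\sigma]\times S^2$, the metrics $g_j$ and $g_m$ induce the same metric on $S_\sigma$, and $g_j\to g_m$ uniformly.
\end{itemize}

The next lemma is an $L^1$-version of the comparison principle. The choice of test functions is modeled on Kruzhkov's uniqueness argument for conservation laws \cite{Kruzhkov}.

\begin{lemma}
\label{uniform}
In case {\rm (C)}, we have $u_j\geq v-o(1)$ on compact subsets of $\{s>\sigma\}$.
\end{lemma}

\textbf{Proof.}
We identify $X\setminus E$ with $[0,\infty)\times S^2$. The extended metric differs from $\overline{g}$ by at most $\theta_j\to0$, and equals $\overline{g}$ for $s\geq\sigma+\varepsilon_j$. We omit the index $j$ for the moment. Let $Y$ be the vector field whose contraction with the volume form is the area form of $g_{S^2}$. Then $Y$ is divergence-free, and
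\[|Y|\leq(1+C\theta)\,e^{-v},\qquad\langle Y,\nabla v\rangle\geq(1-C\theta)\,e^{-v}\,|\nabla v|.\]
For $s\geq\sigma+\varepsilon$, these inequalities hold with $\theta=0$.

Fix a number $T$, and put $z=(v-u)_+$ and $\zeta=(T-u)_+$. Since $\Gamma$ is connected and $|\Gamma|\geq4\pi r_-^2$, we have $w_0\geq r_-$. Hence, $z=0$ on $\Gamma$, and
\[\int\langle Z,\nabla((1-e^{-z})\,\zeta)\rangle=0=\int\langle Y,\nabla(z\,\zeta)\rangle.\]
On the set $\{z>0\}$, we have $e^{-z}Z=e^{-v}\nu$. Subtracting the two identities gives
\[\int_{\{u<T\}}\langle(1-e^{-z})\,Z-z\,Y,\nabla u\rangle=\int_{\{z>0\}}\zeta\,\langle e^{-v}\nu-Y,\nabla v-\nabla u\rangle.\]
The integrand on the left is at least $(1-e^{-z}-(1+C\theta)\,z\,e^{-z})\,e^{-u}\,|\nabla u|$. On the right, we have
\[\langle e^{-v}\nu-Y,\nabla v-\nabla u\rangle\leq C\theta\,e^{-v}\,(|\nabla u|+|\nabla v|),\]
and this quantity is nonpositive for $s\geq\sigma+\varepsilon$. Since $u,v\geq2\log r_-$ and $\int_{\{u<T\}}|\nabla u|\leq4\pi e^T$, we conclude that
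\begin{equation}
\label{entropy}
\int_{\{u<T\}}\big(1-(1+z)\,e^{-z}\big)\,e^{-u}\,|\nabla u|\leq C(T)\,\theta.
\end{equation}

By (c) and \eqref{flux}, every subsequence of $u_j$ has a further subsequence which converges locally uniformly on $\{s>\sigma\}$. Let $u_\infty$ be the limit. By \eqref{entropy}, $u_\infty$ is locally constant on the open set $\{u_\infty<v\}$. Suppose that this set contains a point $(a,x)$. As $v$ is increasing, $u_\infty$ is then constant along the ray $[a,\infty)\times\{x\}$. But Lemma \ref{barriers} shows that $u_\infty\geq v-C$ on this ray, and $v$ is unbounded. This contradiction shows that $u_\infty\geq v$. \\

\begin{proposition}
\label{centering}
In each of the cases {\rm (A), (B), (C)}, there are times $t_j$ such that, for $j$ large, the leaf $N_{t_j}$ of $u_j$ is a graph over $S_{s_1}$ whose $C^1$-norm tends to zero.
\end{proposition}

\textbf{Proof.}
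It suffices to prove this along a subsequence, so we assume that $m_j\to m_\infty\in[0,m_*]$ and that $\sigma_j$ converges. The model metrics converge smoothly on $U=\{|s-s_1|<c\}$ for some small $c>0$. By (c), $|\nabla u_j|$ is uniformly bounded on $U$.

We first claim that the oscillation of $u_j-v$ on $U$ tends to zero.

Suppose that $m_\infty>0$. In cases (A) and (B), we have $r(\sigma_j+\varepsilon_j)-r_-(m_j)\to0$, while \eqref{hull} gives $u_j\geq2\log r_-(m_j)-o(1)$. Thus, $u_j\geq v-o(1)$ on $S_{\sigma_j+\varepsilon_j}$, and hence on $U$ by Lemma \ref{barriers}. In case (C), the same bound follows from Lemma \ref{uniform}. So $e^{v-u_j}\leq1+o(1)$ on $U$, while its mean value over each sphere is at least $1$ by \eqref{flux}. In view of the gradient bound, $u_j-v\to0$ uniformly on $U$.

Suppose next that $m_\infty=0$. We are then in case (A), and $r(\sigma_j+\varepsilon_j)\to0$. Choose $\lambda_j\to0$ such that $r(\sigma_j+\varepsilon_j)/\lambda_j\to0$. Since $2m_j<r_-(m_j)$, the metrics $\lambda_j^{-2}g_{m_j}$ converge to the flat metric on $\mathbb{R}^3\setminus\{0\}$, with $|x|=r/\lambda_j$. By (c), the oscillation of $u_j$ on the sphere $\{r=b\lambda_j\}$ is at most $C$ for each $b>0$ and all large $j$, where $C$ is independent of $b$. By Lemma \ref{barriers}, the oscillation of $u_j-v$ outside this sphere is at most $C$ as well. After subtracting constants, a subsequence of $u_j$ therefore converges to a weak solution on $\mathbb{R}^3\setminus\{0\}$ which differs from $2\log|x|$ by a bounded function. By (e), this bounded function is constant. Hence, the oscillation of $u_j$ on $\{r=\lambda_j\}$ tends to zero, and the claim follows from Lemma \ref{barriers}.

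Let $\tau_j=\min_{S_{s_1}}u_j$. By Lemma \ref{barriers}, the set $\{u_j\leq\tau_j\}$ lies inside $S_{s_1}$ and touches it. By (a), we can choose $t_j\in(\tau_j,\tau_j+\frac1j)$ so that the maximum of $s$ on $N_{t_j}$ lies in $[s_1,s_1+\frac1j]$. Again by (a), a subsequence of the sets $E_{t_j}$ converges in $U$ to a set $F\subset\{s\leq s_1\}$, the boundaries converge locally in $C^1$, and $\partial F$ touches $S_{s_1}$.

If $m_\infty<m_*$, the limit of $v$ is strictly increasing on $U$, and the claim shows that $F\cap U=\{s<s_1\}\cap U$. If $m_\infty=m_*$, the limit metric is a cylinder, and the oscillation of $u_j$ on $U$ tends to zero. The leaves which meet $U$ have bounded area, so $\int_U|\nabla u_j|\to0$ by the coarea formula. Therefore, $F$ minimizes perimeter in $U$, and $\partial F$ is a smooth minimal surface. Since $S_{s_1}$ is minimal in the cylinder, the maximum principle shows that $S_{s_1}$ is a component of $\partial F$.

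In either case, a component of $N_{t_j}$ is a graph over $S_{s_1}$ whose $C^1$-norm tends to zero. By (d), there is no other component. \\

Let $\eta_1=\min\{\eta(r(s_1)),\frac18(L_m-\sigma)\}$, where $\eta$ is the function in Proposition \ref{hawking}. The number $\eta_1$ is bounded away from zero along any sequence of type (A), (B), or (C). Arguing by contradiction, we arrive at the following statement.

\begin{corollary}
\label{good.leaf}
The constants $\delta$, $m(\kappa)$, and $\theta$ can be chosen so that the following holds. If $(M,g)$ satisfies the hypotheses of Theorem \ref{main} or Theorem \ref{large}, and $|\Gamma_1|\geq4\pi r_-^2$, then for all sufficiently small $\varepsilon$ some leaf of the flow in $(X,g_\varepsilon)$ is a graph over $S_{s_1}$ of $C^1$-norm at most $\eta_1$.
\end{corollary}

\section{Proof of Theorems \ref{main} and \ref{large}}

We choose the constants as in Corollary \ref{good.leaf}, and suppose that $|\Gamma_1|\geq4\pi r_-^2$. The leaf given by that corollary lies in the region where $g_\varepsilon=g_m$. By Proposition \ref{hawking}, its Hawking mass is at most $m$. Hence, \eqref{monotone} gives
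\[\frac{w_0}{2}\,(1-w_0^2)\leq m+\varepsilon.\]
Write $|\Gamma_1|=4\pi\varrho^2$. Letting $\varepsilon\to0$ and using \eqref{hull}, we obtain $\frac{\varrho}{2}(1-\varrho^2)\leq m$. So $\varrho$ does not lie in the interval $(r_-,r_+)$. On the other hand, Proposition \ref{extension}(iii) implies $|\Gamma_1|\leq|\Sigma|<4\pi r_+^2$. Therefore, $\varrho=r_-$. This proves that $A\leq4\pi r_-^2$ for every component of $\Gamma$. The inequality for $m$ follows, since $\frac{\varrho}{2}(1-\varrho^2)$ is strictly increasing on $[0,r_-]$ and equals $m$ at $r_-$.

It remains to treat the case of equality. Assume that $\Gamma$ is connected and $|\Gamma|=4\pi r_-^2$. Then $w_0=r_-$ for every $\varepsilon$. We denote the flow in $(X,g_\varepsilon)$ by $u_\varepsilon$, and put $\rho=r(\sigma)$.

\medskip
\textit{Step 1: The flow is standard until it reaches $\Sigma$.} Let $t_*=\min_\Sigma u_\varepsilon$. By Proposition \ref{extension}(iii), we have $t_*>t_0$. The exterior of $M$ is foliated by spheres of positive mean curvature, so intersecting a set with $M\cup E$ does not increase its perimeter. It follows that $\min\{u_\varepsilon,t_*\}$ is also a weak solution with respect to $g_{\varepsilon'}$ for any other small $\varepsilon'$. By the comparison principle, the number $t_*$ and the sets $E_t$, $t\leq t_*$, are independent of $\varepsilon$.

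Let $t_0<t<t_*$. Since $R_g\geq6$ on $M$, we have $m_H(N_t)\geq m$. By \eqref{monotone}, Corollary \ref{good.leaf}, and Proposition \ref{hawking}, we also have $m_H(N_t)\leq m+\varepsilon$ for every small $\varepsilon$. Thus, $m_H(N_t)=m$, and the right hand side of \eqref{geroch} vanishes on $(t_0,t_*)$.

We now argue as in Section 8 of \cite{HI}. The surfaces $N_t$ and $\partial\{u\leq t\}$ have constant mean curvature. A jump would produce a minimal surface other than $\Gamma$, so there are no jumps and the flow is smooth. The leaves are umbilic, and $R_g=6$. In terms of $w=e^{u/2}$, the identity $m_H(N_t)=m$ gives
\[g=\frac{dw^2}{1-w^2-\frac{2m}{w}}+w^2\,\gamma\]
for a fixed metric $\gamma$. The equation $R_g=6$ forces $\gamma$ to have curvature $1$. Hence, the region between $\Gamma$ and $N_{t_*}$ is isometric to $\{r\leq w_*\}$ in the metric $g_m$, where $w_*=e^{t_*/2}$. By (a), we have $w_*\leq\rho$.

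The outermost minimizer enclosing $N_{t_*}$ lies in $M$ and meets $\Sigma$. It is minimal away from $N_{t_*}$, and $\Sigma$ has positive mean curvature. Therefore, $N_{t_*}$ itself touches $\Sigma$ at some point $x_*$.

\medskip
\textit{Step 2: The limit flow is radial outside $\Sigma$.} By (c) and \eqref{flux}, there is a sequence $\varepsilon\to0$ along which $u_\varepsilon$ converges locally uniformly on $\{s>\sigma\}$ to a weak solution $u_\infty$. We claim that $u_\infty=v$.

We start with an observation. Suppose that, for each $\varepsilon$, some leaf of $u_\varepsilon$ is a graph over a fixed sphere to which Proposition \ref{hawking} applies, and that these leaves stay in a compact subset of $\{\sigma<s<s_2\}$. Their Hawking mass is at least $m-\varepsilon$, so the gradients of the graphing functions tend to zero in $L^2$. Along a subsequence, the leaves converge uniformly to a sphere $S_b$, and their areas converge to $|S_b|$. Hence, $u_\infty=v$ on $S_b$. By Lemma \ref{barriers}, $u_\infty=v$ on $\{s\geq b\}$.

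Let $a$ be the infimum of all $b>\sigma$ such that $u_\infty=v$ on $\{s\geq b\}$. The observation and Corollary \ref{good.leaf} show that $a<s_2$. Suppose that $a>\sigma$, and put $t_a=v(a)$. By Lemma \ref{barriers}, $\{u_\infty\leq t_a\}=\{\sigma<s\leq a\}$.

Every point of $S_a$ belongs to $\partial\{u_\infty<t_a\}$. Otherwise, $u_\infty$ would be constant on the inner side of $S_a$ near that point. As $S_a$ has positive mean curvature, a small inward deformation of $\{u_\infty\leq t_a\}$ would then decrease the functional in (a).

Thus, $S_a$ is a component of $\partial\{u_\infty<t_a\}$. For $t$ slightly less than $t_a$, the surface $\partial\{u_\infty<t\}$ has a component which is $C^1$-close to $S_a$. By (b), we can choose $t$ so that the same is true of the leaves $N_t$ of $u_\varepsilon$ for small $\varepsilon$. These leaves are connected, so the observation applies. It yields $u_\infty=v$ on $\{s\geq b\}$, where $v(b)=t<t_a$. This contradicts the definition of $a$, and the claim follows.

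\medskip
\textit{Step 3: Conclusion.} In Fermi coordinates near $x_*$, choose a small coordinate ball $\{|y|<\lambda\}\subset E_{t_*}$ which has $x_*$ on its boundary. The metrics $g_\varepsilon$ are uniformly bounded in $C^1$. Hence, the coordinate spheres of radii between $\lambda$ and $2\lambda$ have mean curvature bounded independently of $\varepsilon$. Choose a smooth function $\psi$ on $[\lambda,2\lambda)$ such that $\psi(\lambda)=0$, $\psi'$ is everywhere large, and $\psi\to\infty$ at $2\lambda$. Then $t_*+\psi(|y|)$ is a supersolution with respect to every $g_\varepsilon$, and so $u_\varepsilon\leq t_*+\psi(|y|)$. By Step 2, $v\leq t_*+\psi(|y|)$ at points outside $M$. Approaching $x_*$, we obtain $\rho\leq w_*$.

Consequently, $w_*=\rho$, and the mean curvature of $N_{t_*}$ is that of $S_\sigma$. This is at most the mean curvature of $\Sigma$. Since $N_{t_*}$ touches $\Sigma$ from the inside, the strong maximum principle gives $N_{t_*}=\Sigma$. By Step 1, $(M,g)$ is isometric to $([0,\sigma]\times S^2,g_m)$. Theorems \ref{main} and \ref{large} are proved.

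\section{Proof of Theorem \ref{counter}}

Let $g_0$ be the standard metric on $S^3\subset\mathbb{R}^4$. Let $\Omega$ be the closed ball of radius $\sigma_0$ centered at a point $e$, and put $\rho=\sin\sigma_0$. Choose $d\in(\frac{\pi}{3},\sigma_0)$, and let $p$ and $q$ be points at distance $d$ from $e$ in opposite directions. Then
\[p+q=2\cos d\;e.\]
Since $2\cos d<1$, we can fix numbers $\alpha$ and $\beta$ with $2\cos d<\alpha<\beta<1$.

Given a center $o\in S^3$ and a function $\mu(r)$, where $r=\sin\mathrm{dist}(o,\cdot)$, we consider the metric
\[g[o,\mu]=\frac{dr^2}{1-r^2-\frac{2\varepsilon\mu(r)}{r}}+r^2\,g_{S^2}\]
on the hemisphere around $o$. Its scalar curvature is $6+4\varepsilon\,\mu'(r)/r^2$, and it equals $g_0$ wherever $\mu=0$. For a small $b>0$, we choose smooth functions $\mu_1$ and $\mu_2$ as follows:
\begin{itemize}
\item $\mu_1=\beta$ near $0$, $\mu_1$ is nondecreasing on $[0,b]$, $\mu_1(b)=1$, $\mu_1'(b)>0$, and $\mu_1=0$ for $r\geq2b$.
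\item $\mu_2=0$ for $r\leq\rho-b$, $\mu_2(\rho)=\alpha$, and $\mu_2'(\rho)>0$.
\end{itemize}
Let $\hat g_\varepsilon$ be the metric which equals $g[p,\mu_1]$ near $p$, equals $g[e,\mu_2]$ near $\partial\Omega$, and equals $g_0$ elsewhere. Let $U$ be the interior of $\Omega$ with the closed ball of radius $\arcsin b$ around $p$ removed. On $\overline{U}$, we have $R_{\hat g_\varepsilon}=6+\varepsilon f$, where $f$ is independent of $\varepsilon$ and positive on $\partial U$.

Let $V$ be the restriction to $S^3$ of a linear function. Its mean value over the sphere of radius $\arcsin r$ around $o$ is $\sqrt{1-r^2}\,V(o)$. Therefore,
\[\int_U f\,V\,d\mathrm{vol}_{g_0}=16\pi\,\big(\alpha V(e)-V(p)\big)=16\pi\,\big((\alpha-2\cos d)\,V(e)+V(q)\big).\]
If $V$ is nonnegative on $U$ and not identically zero, then $V(e)>0$, and this integral is positive.

Let $DR$ denote the linearization of the scalar curvature at $g_0$. We claim that there is a smooth symmetric two-tensor $k$ with compact support in $U$ such that $f+DR(k)>0$ on $\overline{U}$. (This is a weak form of the local surjectivity studied by Corvino \cite{Corvino}.) If not, the Hahn--Banach theorem gives a nonzero nonnegative measure $\omega$ on $\overline{U}$ such that $\int f\,d\omega\leq0$ and $\int DR(k)\,d\omega=0$ for all such $k$. The second condition means that
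\[\nabla^2\omega-(\Delta\omega)\,g_0-2\,\omega\,g_0=0\]
in $U$ in the sense of distributions. Taking the trace, we see that $\omega$ is smooth in $U$ and satisfies $\nabla^2\omega=-\omega\,g_0$. As $U$ is connected, $\omega$ is given there by a linear function $V\geq0$. But then
\[\int f\,d\omega=\int_Uf\,V\,d\mathrm{vol}_{g_0}+\int_{\partial U}f\,d\omega>0.\]
This contradiction proves the claim.

Put $g=\hat g_\varepsilon+\varepsilon k$. Let $M$ be the part of $\Omega$ outside the sphere $\Gamma=\{r=r_-(\beta\varepsilon)\}$ around $p$. On $\overline{U}$, we have $R_g=6+\varepsilon(f+DR(k))+O(\varepsilon^2)$, which exceeds $6$ for small $\varepsilon$. On the rest of $M$, we have $R_g\geq6$ because $\mu_1'\geq0$ there. Near $\Gamma$, the metric $g$ is the Schwarzschild--de Sitter metric of mass $\beta\varepsilon$, so it is smooth up to $\Gamma$, and $\Gamma$ is minimal. The surface $\Sigma=\partial\Omega$ has the induced metric and the mean curvature of the sphere of radius $\rho$ in $g_m$, where $m=\alpha\varepsilon$.

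The spheres around $p$ with $r_-(\beta\varepsilon)<r\leq b$ have positive mean curvature. Since $\sigma_0-\arcsin b>d$, the set $\overline{U}$ is foliated by round spheres of radius less than $\frac{\pi}{2}$ whose centers move from $p$ to $e$. For small $\varepsilon$, these have positive mean curvature with respect to $g$ as well. By the maximum principle, $\Gamma$ is an outermost horizon.

Thus, $(M,g)$ is a fill-in of type $(m,\sigma)$ with $r_m(\sigma)=\rho$, and
\[|\Gamma|=4\pi r_-(\beta\varepsilon)^2>4\pi r_-(\alpha\varepsilon)^2=4\pi r_-(m)^2.\]
Finally, $\sigma\to\sigma_0$ as $m\to0$, and $\sigma_0$ can be taken arbitrarily close to $\frac{\pi}{3}$. Hence, $\delta\leq\frac{\pi}{3}$, and Theorem \ref{counter} is proved.

\end{document}
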